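\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\COC}{$\ell$-\textsf{COC}}

\title{A Simple $2\ell k$ Kernel for $\ell$-Component Order Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\ell$-\textsc{Component Order Connectivity} consists of an
$n$-vertex graph and an integer $k$, and asks whether $k$ vertex deletions
suffice to leave no connected component with more than $\ell$ vertices. Kumar
and Lokshtanov showed how to compute a kernel with at most $2\ell k$ vertices in
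time $(3e)^{\ell}\cdot n^{\Oh(1)}$. We give a short proof of their theorem whose
only outside ingredient is that linear programs can be solved in polynomial
time. It uses no matchings, no rounding of allocations and no separation oracle.
The proof also gives more: the kernel is computed in time $n^{\Oh(1)}$, with no
dependence on $\ell$.
\end{abstract}

\section{Introduction}

\textsc{Vertex Cover} asks for few vertices whose removal breaks a graph into
single vertices. Allowing the pieces to have up to $\ell$ vertices, for an
integer $\ell\ge 1$, leads to the following problem.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
$\ell$-\textsc{Component Order Connectivity} (\COC)\\
\textbf{Input:} An $n$-vertex graph $G$ and an integer $k$.\\
\textbf{Task:} Decide whether some set $S$ of at most $k$ vertices leaves no
component of $G-S$ with more than $\ell$ vertices.}}
\medskip

The theorem of Nemhauser and Trotter~\cite{NT} yields a kernel with $2k$
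vertices for \textsc{Vertex Cover}~\cite{CKJ}. Kumar and Lokshtanov~\cite{KL}
extended this to every $\ell$: in time $(3e)^{\ell}\cdot n^{\Oh(1)}$, an instance
$(G,k)$ of \COC{} can be turned into an equivalent instance $(G',k')$ with
$k'\le k$ and $|V(G')|\le 2\ell k$. We reprove this result in about two pages,
and the factor $(3e)^\ell$ disappears along the way (Theorem~\ref{thm:main}).

\medskip
\noindent
{\bf Related Work.}
Drange, Dregi and van 't Hof~\cite{DDH} obtained a kernel with
$\Oh(\ell k(k+\ell))$ vertices. The $2\ell k$ kernel of~\cite{KL} has a textbook
treatment by Fomin et al.~\cite[Section~6.4]{book}, built on the same reducible
structures and the same linear program. Liu and Xiao~\cite{LX} recently adapted
the method to components with exactly $\ell$ vertices. In time polynomial in both
$n$ and $\ell$, Xiao~\cite{Xiao} reached $9\ell k$ vertices, and Casel et
al.~\cite{BCD} reached $3\ell k$ by means of balanced crown decompositions.
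Using these decompositions, Casel et al.~\cite{CFNSZ} gave a second,
combinatorial, proof of the bound $2\ell k$. Its running time is exponential in
the maximum number of disjoint connected sets of size $\ell+1$. They obtain
polynomial time for $\ell=1$ and for claw-free graphs, and leave the general case
open. As far as we know, $3\ell k$ was until now the best bound in time
polynomial in both $n$ and $\ell$.

Our linear program comes from approximation algorithms. It is Lee's compact
relaxation of \COC~\cite{Lee}, which builds on the spreading metrics of Even et
al.~\cite{ENRS}, with the right-hand side $\ell$ of its size constraint
strengthened to $\ell(1-x_v)$. Spreading constraints are scaled in a similar way
by Bansal et al.~\cite{BFK} for small set expansion, and polyhedral results on
\COC{} can be found in~\cite{BMN}. We claim no novelty for the relaxation itself,
only for its use in kernelization.

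\medskip
\noindent
{\bf Our Methods.}
The overall plan is that of Kumar and Lokshtanov. One looks for a set $A$ such
that every solution spends at least $|A|$ vertices on $A$ and on the small
components that $A$ cuts off. Such a set can be put into the solution. We also
take from them the idea that a minimal reducible structure receives the value $1$
in optimal solutions of a linear program, and the exchange step that begins the
proof of this fact. Their argument needs three pieces of machinery, and we remove
each of them.

(a) \emph{The lower bound.} In~\cite{KL}, expansions give a fractional allocation
of components to vertices. This is rounded, following Bez\'akov\'a and
Dani~\cite{BD}, to a packing of connected sets with more than $\ell$ vertices
each. We construct no allocation and no packing. We take a minimal set $X$ that
cuts off more than $(2\ell-1)|X|$ vertices in small components. Minimality gives
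one inequality (Lemma~\ref{lem:heavy}). Adding up constraints of our linear
program contradicts it, unless all of $X$ has value~$1$ (Lemma~\ref{lem:ones}).

(b) \emph{The extraction.} Vertices outside $X$ may have value $1$ as well.
In~\cite{KL}, a separate algorithm based on matchings finds a reducible structure
among them. We just solve the linear program again, keeping only the vertices of
value $1$ and what they cut off, until nothing changes. The value of the last
program then certifies that the reduction is safe (Lemma~\ref{lem:find}).

(c) \emph{Solving the linear program.} The program of~\cite{KL} has a constraint
for each connected set of size $\ell+1$. Its separation problem is NP-hard, and
is handled by color coding, dynamic programming and perfect hash families. Our
program has $\Oh(n^3)$ constraints and is written down explicitly.

\medskip
\noindent
{\bf Overview of the paper.}
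Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:heavy} proves the
inequality for minimal sets, and Section~\ref{sec:lp} applies it to the linear
program. Section~\ref{sec:kernel} gives the algorithm and the main theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell\ge1$ is an integer and $G$ is a finite simple graph. We
identify a component with its vertex set and call it \emph{small} if it has at
most $\ell$ vertices. A \emph{solution} of $G$ is a set $S\subseteq V(G)$, of any
size, such that all components of $G-S$ are small. Thus $(G,k)$ is a yes-instance
if $G$ has a solution of size at most $k$. Two instances are \emph{equivalent} if
they have the same answer. We write $N(C)$ for the set of vertices outside $C$
with a neighbor in $C$. For numbers $x_v$ indexed by vertices, $x(T)$ stands for
$\sum_{v\in T}x_v$.

For $X\subseteq V(G)$, let $\CC(X)$ be the family of small components of $G-X$.
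The \emph{closure} of $X$ is
\[
  \cl(X):=X\cup\bigcup_{C\in\CC(X)}C .
\]
Closures are always taken in $G$. No edge joins $\cl(X)\setminus X$ to
$V(G)\setminus\cl(X)$. Moreover, $X\subseteq A$ implies $\cl(X)\subseteq\cl(A)$,
since deleting further vertices can only shrink components.

We use one result without proof.

\begin{theorem}[Khachiyan~\cite{Kh}; see~\cite{Sch}]\label{thm:lp}
Given a feasible and bounded linear program with rational coefficients, an exact
optimal solution can be computed in time polynomial in the length of its binary
encoding.
\end{theorem}

\section{Heavy Sets}\label{sec:heavy}

\begin{definition}[\textbf{Heavy set}]
A set $X\subseteq V(G)$ is \emph{heavy} if $|\cl(X)|>2\ell|X|$. It is
\emph{minimal heavy} if, in addition, none of its proper subsets is heavy.
\end{definition}

A heavy set has a nonempty closure. The empty set is heavy exactly when $G$ has a
small component. So if a minimal heavy set $X$ is nonempty, then every
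$C\in\CC(X)$ satisfies $\emptyset\neq N(C)\subseteq X$.

The next lemma combines two standard steps. Minimality gives a Hall-type
condition, which we then integrate over level sets.

\begin{lemma}\label{lem:heavy}
Let $X$ be minimal heavy, and let $a_v\ge0$ for $v\in X$ be numbers with
$a(X)>0$. For $C\in\CC(X)$ put $m_C:=\max_{v\in N(C)}a_v$. Then
\[
  \sum_{C\in\CC(X)}|C|\,m_C>(2\ell-1)\,a(X).
\]
\end{lemma}

\begin{proof}
For $0\le t<\max_v a_v$, let $Z_t:=\{v\in X\mid a_v>t\}$, and let $s_t$ be the
total size of the components $C\in\CC(X)$ with $m_C>t$. The other members of
$\CC(X)$ have no neighbor in $Z_t$, so they belong to $\CC(X\setminus Z_t)$.
Since $Z_t\neq\emptyset$, the set $X\setminus Z_t$ is not heavy. Hence
\[
  2\ell\,(|X|-|Z_t|)\;\ge\;|\cl(X\setminus Z_t)|\;\ge\;|\cl(X)|-|Z_t|-s_t
  \;>\;2\ell|X|-|Z_t|-s_t ,
\]
that is, $s_t>(2\ell-1)|Z_t|$. Now integrate over $t$, using
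$\int s_t\,dt=\sum_C|C|\,m_C$ and $\int|Z_t|\,dt=a(X)$.
\end{proof}

\section{The Linear Program}\label{sec:lp}

For $U\subseteq V(G)$, the program $\LP(U)$ has variables $x_v\in[0,1]$ for
$v\in U$ and $y_{vu}\in[0,1]$ for $(v,u)\in U\times U$. Read $x_v$ as ``$v$ is
deleted'' and $y_{vu}$ as ``$u$ can still be reached from $v$''. The program
minimizes $x(U)$ subject to
\begin{align}
  y_{vv}&=1-x_v && \text{for all } v\in U,\label{c:self}\\
  y_{vw}&\ge y_{vu}-x_w && \text{for all } v,u,w\in U \text{ with } uw\in E(G),
     \label{c:edge}\\
  \sum_{u\in U}y_{vu}&\le \ell\,(1-x_v) && \text{for all } v\in U.\label{c:size}
\end{align}
For $U=\emptyset$ there are no variables and the value is $0$.

\begin{lemma}\label{lem:relax}
$\LP(U)$ is feasible, and its optimal value is at most $|S\cap U|$ for every
solution $S$ of $G$.
\end{lemma}

\begin{proof}
Given a solution $S$, such as $V(G)$, let $x$ be the indicator vector of
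$S\cap U$. Put $y_{vu}=1$ if $v$ and $u$ lie in one component of
$G[U\setminus S]$, and $y_{vu}=0$ otherwise. Then \eqref{c:self} is clear, and
\eqref{c:size} holds because these components are small. The right-hand side
of~\eqref{c:edge} is positive only if $u$ is in the component of $v$ and
$w\notin S$, and then $y_{vw}=1$.
\end{proof}

\begin{lemma}\label{lem:ones}
Let $X$ be minimal heavy and let $\cl(X)\subseteq U\subseteq V(G)$. Then every
optimal solution $(x,y)$ of $\LP(U)$ has $x_v=1$ for all $v\in X$.
\end{lemma}

\begin{proof}
Put $Y:=\cl(X)\setminus X$ and $R:=U\setminus\cl(X)$, and let $a_v:=1-x_v$ for
$v\in X$. We must show that $a(X)=0$.

First we compare $(x,y)$ with the point that deletes all of $X$ and none of $Y$:
\[
  x'_v:=\begin{cases} x_v & \text{if } v\in R,\\ 0 & \text{if } v\in Y,\\
                      1 & \text{if } v\in X,\end{cases}
  \qquad
  y'_{vu}:=\begin{cases} y_{vu} & \text{if } v,u\in R,\\
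                      1 & \text{if } v,u\in C \text{ for some } C\in\CC(X),\\
                      0 & \text{otherwise.}\end{cases}
\]
This point satisfies \eqref{c:self}. Constraint~\eqref{c:size} is inherited for
$v\in R$, reads $|C|\le\ell$ for $v\in C\in\CC(X)$, and reads $0\le0$ for
$v\in X$. Constraint~\eqref{c:edge} is trivial if $w\in X$ or $y'_{vu}=0$.
Otherwise $v$ and $u$ lie together in $R$ or in some $C\in\CC(X)$, and $w$, being
a neighbor of $u$ outside $X$, lies in that same set. The constraint is then
inherited or reads $1\ge1-0$. So $(x',y')$ is feasible, and the optimality of
$(x,y)$ gives $x(X)+x(Y)\le|X|$, that is,
\begin{equation}\label{eq:exchange}
  x(Y)\le a(X).
\end{equation}

Suppose now that $a(X)>0$. For each $C\in\CC(X)$, choose $v_C\in N(C)$ with
$a_{v_C}=m_C$, where $m_C$ is as in Lemma~\ref{lem:heavy}. Every $u\in C$ is
reached from $v_C$ by a path whose other vertices lie in $C$. Starting
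from~\eqref{c:self} and applying~\eqref{c:edge} along this path, we get
\[
  y_{v_Cu}\ge m_C-x(C).
\]
Sum this over all $C\in\CC(X)$ and $u\in C$. The pairs $(v_C,u)$ are distinct
elements of $X\times Y$. For each $v\in X$, constraints \eqref{c:self}
and~\eqref{c:size} give $\sum_{u\in Y}y_{vu}\le(\ell-1)a_v$. Therefore
\[
  \sum_{C}|C|\,m_C
  \;\le\;\sum_{v\in X}\sum_{u\in Y}y_{vu}+\sum_{C}|C|\,x(C)
  \;\le\;(\ell-1)\,a(X)+\ell\,x(Y)
  \;\overset{\eqref{eq:exchange}}{\le}\;(2\ell-1)\,a(X).
\]
This contradicts Lemma~\ref{lem:heavy}.
\end{proof}

\begin{remark}
For $\ell\ge2$, Lemma~\ref{lem:ones} fails without the factor $1-x_v$
in~\eqref{c:size}. The center $c$ of a star with $d\ge2\ell$ leaves forms a
minimal heavy set. Put $x_c=1-1/d$, put $x_v=0$ and $y_{vv}=1$ for each leaf $v$,
and let all other $y$-variables be $1/d$. This point satisfies \eqref{c:self},
\eqref{c:edge} and $\sum_u y_{vu}\le 2\le\ell$, and its value is less than $1$.
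\end{remark}

\section{Obtaining the Kernel}\label{sec:kernel}

\begin{definition}[\textbf{Safe set}]
A set $A\subseteq V(G)$ is \emph{safe} if $|S\cap\cl(A)|\ge|A|$ for every
solution $S$ of $G$.
\end{definition}

\begin{lemma}\label{lem:safe}
If $A$ is safe, then $(G,k)$ and $(G-\cl(A),\,k-|A|)$ are equivalent.
\end{lemma}

\begin{proof}
If $S$ is a solution of $G$, then $S\setminus\cl(A)$ is a solution of $G-\cl(A)$
of size at most $|S|-|A|$. If $S'$ is a solution of $G-\cl(A)$, then $S'\cup A$
is a solution of $G$, because each component of $G-(S'\cup A)$ belongs to
$\CC(A)$ or is a component of $G-\cl(A)-S'$.
\end{proof}

\begin{lemma}\label{lem:find}
By solving at most $n+1$ programs $\LP(U)$, one can find a safe set $A$ such that
$\cl(A)\neq\emptyset$ whenever $G$ has a heavy set.
\end{lemma}

\begin{proof}
Start with $U:=V(G)$.
\begin{description}
\item[Step 1] Compute an optimal solution $(x,y)$ of $\LP(U)$, and let
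  $A:=\{v\in U\mid x_v=1\}$.
\item[Step 2] If $U\subseteq\cl(A)$, return $A$. Otherwise replace $U$ by
  $U\cap\cl(A)$ and go to Step~1.
\end{description}
Every round but the last shrinks $U$, so there are at most $n+1$ rounds. In the
last round $U\subseteq\cl(A)$, so by Lemma~\ref{lem:relax} every solution $S$ of
$G$ satisfies
\[
  |S\cap\cl(A)|\;\ge\;|S\cap U|\;\ge\;x(U)\;\ge\;|A|.
\]
Thus the returned set is safe.

If $G$ has a heavy set, fix a minimal heavy set $X$. We claim that
$\cl(X)\subseteq U$ throughout. This is true at the start. If it is true when a
round begins, then Lemma~\ref{lem:ones} gives $X\subseteq A$, and hence
$\cl(X)\subseteq U\cap\cl(A)$. This proves the claim, and in the last round we
get $\emptyset\neq\cl(X)\subseteq U\subseteq\cl(A)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an $n$-vertex graph $G$ and
integers $\ell,k\ge1$, outputs an instance $(G',k')$ of \COC{} equivalent to
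$(G,k)$, with $0\le k'\le k$ and $|V(G')|\le2\ell k$. Its running time is bounded
by a polynomial in $n$ that does not depend on $\ell$ or $k$.
\end{theorem}

\begin{proof}
While $|V(G)|>2\ell k$, do the following. Compute $A$ by Lemma~\ref{lem:find}. If
$\cl(A)=\emptyset$ or $|A|>k$, reject. Otherwise replace $(G,k)$ by
$(G-\cl(A),k-|A|)$, which is equivalent by Lemma~\ref{lem:safe}. When the loop
ends, output the current instance, which has the required size.

A yes-instance is never rejected. Indeed, a solution $S$ with $|S|\le k$ has
$|\cl(S)|=|V(G)|>2\ell k\ge2\ell|S|$. So $S$ is heavy and $\cl(A)\ne\emptyset$.
Also $|A|\le|S|\le k$, as $A$ is safe. On rejection we may therefore output the
no-instance $(K_{\ell+1},0)$, which has $\ell+1\le2\ell$ vertices.

Each completed iteration removes a vertex, so $\Oh(n^2)$ linear programs are
solved in total. Each has $\Oh(n^2)$ variables and $\Oh(n^3)$ constraints. Its
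coefficients are integers of absolute value at most $\ell$, and $\ell<n$ if the
loop is entered at all. Theorem~\ref{thm:lp} now gives the running time.
\end{proof}

\end{document}
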